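\documentclass[a4paper,11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{lmodern,a4wide,amsmath,amssymb,amsthm}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\e}{\varepsilon}
\newcommand{\one}{\mathbf 1}
\renewcommand{\Im}{\operatorname{Im}}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem*{AF}{Analytic Fredholm theorem}
\newtheorem{prop}{Proposition}
\newtheorem{lem}{Lemma}
\theoremstyle{remark}
\newtheorem{nb}{Remark}
\newtheorem*{claim}{Claim}

\title{A short construction of multi-solitons\\
for the supercritical gKdV and NLS equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
C\^ote, Martel and Merle proved that the $L^2$-supercritical (gKdV) and (NLS)
equations have solutions converging exponentially to any given sum of solitons
with distinct velocities. We obtain their theorems from a single contraction in
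a space-time norm with a generic exponential weight. The proof needs no
information on the stable or unstable directions of the solitons, and it is the
same in the subcritical, critical and supercritical cases.
\end{abstract}

\section{Introduction}

\subsection{The generalized KdV equation}

Let $p\ge2$ be an integer. We study real-valued solutions of
\begin{equation}\label{gkdv}\tag{gKdV}
u_t+(u_{xx}+u^p)_x=0,\qquad (t,x)\in\R\times\R .
\end{equation}
The soliton with speed $c>0$ and initial position $x_0$ is
$R_{c,x_0}(t,x)=Q_c(x-ct-x_0)$, where
\[
Q_c(x)=c^{\frac1{p-1}}Q(\sqrt c\,x),\qquad
Q(x)=\Big(\frac{p+1}{2\cosh^2(\frac{p-1}2x)}\Big)^{\frac1{p-1}} .
\]
A multi-soliton is a solution whose $H^1$ distance to a given sum of $N\ge2$
solitons tends to zero as $t\to+\infty$. For distinct speeds, the following is
known.
\begin{itemize}
\item If $p=2$ or $3$, integrability provides explicit formulas, see
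\cite{Miu}.
\item If $p\le5$, existence and uniqueness are due to Martel \cite{Mar}, who
developed a compactness scheme of Merle \cite{Mer}.
\item If $p>5$ (the $L^2$-supercritical case), each soliton is unstable
\cite{BSS}. Existence is the main theorem of C\^ote, Martel and Merle
\cite{CMM}. Combet \cite{Com2} then showed that the multi-solitons attached to
the given solitons form a family with $N$ parameters.
\end{itemize}

The proof in \cite{CMM} starts from the eigenfunctions of the linearized flow
found by Pego and Weinstein \cite{PW}, and from a coercivity inequality adapted
to them. It continues with modulation, localized conservation laws, Brouwer's
theorem, and a limiting argument based on the Cauchy theory of \cite{KPV}. We
give a proof in which none of these steps appears. Its tools are Plancherel's
theorem, the analytic Fredholm theorem and the contraction principle.

\begin{thm}[Multi-solitons for \eqref{gkdv}]\label{th:kdv}
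Let $p\ge2$ and $s\ge1$ be integers. Let $0<c_1<\dots<c_N$,
$x_1,\dots,x_N\in\R$, and
\[
0<\sigma<\sigma_*:=\min_{1\le j<N}\sqrt{c_j}\,(c_{j+1}-c_j).
\]
For some $T_0$ and $C$, equation \eqref{gkdv} has a solution
$u\in\mathcal C([T_0,\infty),H^s)$ satisfying
\[
\Big\|u(t)-\sum_{j=1}^NR_{c_j,x_j}(t)\Big\|_{H^s}\le Ce^{-\sigma t}
\qquad\text{for all }t\ge T_0 .
\]
\end{thm}

\begin{nb}
Taking $p>5$, $s=1$ and $\sigma_0=\sigma^{2/3}$ gives \cite[Theorem~1]{CMM}.
Equations are understood in the sense of distributions. Since solutions are
unique in $\mathcal C_tH^2$, the choice $s\ge2$ gives in particular a solution
in the sense of \cite{KPV}.
\end{nb}

General nonlinearities are treated in Section~\ref{sec:gen}.

\subsection{The nonlinear Schr\"odinger equations}

The same method applies to
\begin{equation}\label{nls}\tag{NLS}
iu_t+\Delta u+|u|^{p-1}u=0,\qquad (t,x)\in\R\times\R^d,
\end{equation}
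where $d\ge1$, $p>1$ and $(d-2)p<d+2$. Here $Q\in H^1(\R^d)$ is the positive
radial solution of $\Delta Q+Q^p=Q$, and $Q_c$ is defined by the same scaling
as above. The solitons are
\begin{equation}\label{solnls}
R_j(t,x)=Q_{c_j}(x-v_jt-x_j)\,e^{i\theta_j(t,x)},\qquad
\theta_j=\tfrac12v_j\cdot x-\tfrac14|v_j|^2t+c_jt+\gamma_j .
\end{equation}
Multi-solitons were obtained in \cite{Mer} for $p=1+4/d$, in \cite{MM} for
$p<1+4/d$, and in \cite[Theorem~2]{CMM} for $p>1+4/d$. We treat the three cases
together.

\begin{thm}[Multi-solitons for \eqref{nls}]\label{th:nls}
Let $p>1$ and $(d-2)p<d+2$. For $1\le j\le N$, let $c_j>0$, $\gamma_j\in\R$ and
$x_j,v_j\in\R^d$, the $v_j$ being distinct. For some $T_0$ and $C,\sigma>0$,
equation \eqref{nls} has a solution $u\in\mathcal C([T_0,\infty),H^1)$
satisfying
\[
\Big\|u(t)-\sum_{j=1}^NR_j(t)\Big\|_{H^1}\le Ce^{-\sigma t}
\qquad\text{for all }t\ge T_0 .
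\]
\end{thm}

\begin{nb}
For $p\ge2$ the proof also allows excited states, with any distinct velocities
(Remark~\ref{rk:exc}). The constructions with excited states in \cite{CL,LLT}
require large relative speeds.
\end{nb}

After the outline below, Section~\ref{sec:proof} contains the whole proof of
Theorem~\ref{th:kdv}. Theorem~\ref{th:nls} is proved in Section~\ref{sec:nls}.

\subsection{Outline of proof of Theorem \ref{th:kdv}}

Let $R_j=R_{c_j,x_j}$, $R=\sum_jR_j$ and $V_j=pR_j^{p-1}$. We look for
$u=R+e^{-\sigma t}v$, with $v$ in a Sobolev space of the \emph{two} variables
$(t,x)$. It is enough to solve, for large $t$,
\[
(1+K_1+\dots+K_N)v=-GF(v),\qquad
G=\partial_x(\partial_t+\partial_x^3-\sigma)^{-1},\quad K_j=GV_j,
\]
where $F(v)$ collects the interactions and the nonlinear terms. The operator
$G$ is an explicit Fourier multiplier. A change of variable in one integral
shows that it loses no derivative in this equation.

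The operators $K_j$ are not small, but they have two useful properties.
\begin{itemize}
\item In the frame of the $j$-th soliton, $K_j$ commutes with time
translations, and the Fourier transform in $t$ turns it into a holomorphic
family of compact operators. This makes $1+K_j$ \emph{invertible for all but
countably many $\sigma$}. We do not need to locate the exceptional values.
\item For $j\ne k$, the potentials $V_j$ and $V_k$ are concentrated near two
transversal lines of the plane. This makes $K_jK_k$ \emph{compact}.
\end{itemize}
Hence $1+\sum_jK_j$ differs from the invertible operator $\prod_j(1+K_j)$ by a
compact operator. A compact operator followed by a cutoff to large times has
small norm, so the contraction principle applies.

Several ideas here are borrowed. The bound on $G$ is a form of the smoothing
effect of Kato \cite{Kat83} and Kenig, Ponce and Vega \cite{KPV}. Inverting a
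translation-invariant operator by means of a generic exponential weight is
classical on cylinders \cite{AN,LM}; see also \cite{Pru} for semigroups. The
use of compact cross terms goes back to Faddeev \cite{Fad}; see \cite{PY} for
an abstract version. Space-time resolvents were used in linear scattering by
Howland \cite{How} and, for moving potentials, by Yajima \cite{Yaj}.

The closest nonlinear works known to us are three other constructions by
contraction. Le Coz, Li and Tsai \cite{LLT} treat \eqref{nls} with large
relative speeds, which allow a weight so strong that the potentials are
perturbative. Combet \cite{Com1} uses a strong weight and the smoothing effect
near one soliton of \eqref{gkdv}. Chen and Jendrej \cite{CJ} treat kinks of
scalar fields, which are stable.

\section{Proof of Theorem \ref{th:kdv}}\label{sec:proof}

\subsection{Preliminary results}

Let $n=s+1\ge2$ and $X=H^n(\R^2;\R)$. This space is an algebra, and
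\begin{equation}\label{trace}
X\subset H^1(\R_t;H^s(\R_x))\subset\mathcal C_b(\R_t;H^s(\R_x)).
\end{equation}
We use the unitary Fourier transform, and write $\mu(D)$ for the multiplier
with symbol $\mu(\tau,\xi)$. A norm without subscript is an operator norm on
$L^2$. We denote by $M_c(a)$ the multiplication by $a(x-ct)$. In the variables
$(t,x-ct)$, the symbol of $\mu(D)$ becomes $\mu(\tau-c\xi,\xi)$. Accordingly,
we set
\[
[\mu]_c=\sup_{\tau\in\R}\int_\R|\mu(\tau-c\xi,\xi)|\,d\xi .
\]

\begin{lem}[Multipliers]\label{le:mult}
Let $a,b\in L^2\cap L^\infty(\R)$ and $c,c'\in\R$. Then
\begin{align}
\|\mu(D)f\|_{L^2(\R^2)}&\le[\mu^2]_0^{1/2}\|f\|_{L^1_xL^2_t},\label{m1}\\
\|\mu(D)M_c(a)\|&\le[\mu^2]_c^{1/2}\|a\|_{L^2}.\label{m2}
\end{align}
If $[\mu^2]_{c'}<\infty$, then also
\begin{equation}\label{m3}
\|M_c(a)\mu(D)M_{c'}(b)\|\le[\mu]_c^{1/2}[\mu]_{c'}^{1/2}\|a\|_{L^2}\|b\|_{L^2}.
\end{equation}
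\end{lem}

\begin{proof}
Let $\tilde f$ be the Fourier transform of $f$ in $t$ only. We have
$|\hat f(\tau,\xi)|\le\|\tilde f(\tau,\cdot)\|_{L^1_x}$. Integrating first in
$\xi$, and then using Minkowski's inequality and Plancherel's theorem, we get
\[
\|\mu\hat f\|_{L^2}\le[\mu^2]_0^{1/2}\|\tilde f\|_{L^2_\tau L^1_x}
\le[\mu^2]_0^{1/2}\|f\|_{L^1_xL^2_t}.
\]
This is \eqref{m1}. Since $\|a(x)v\|_{L^1_xL^2_t}\le\|a\|_{L^2}\|v\|_{L^2}$, it
implies \eqref{m2} for $c=0$, hence for all $c$ by changing variables. Finally,
by the Cauchy--Schwarz inequality on the Fourier side,
\[
|\langle\mu(D)M_{c'}(b)v,M_c(\bar a)w\rangle|\le
\big\||\mu|^{1/2}(D)M_{c'}(b)v\big\|_{L^2}
\big\||\mu|^{1/2}(D)M_c(\bar a)w\big\|_{L^2},
\]
and \eqref{m3} follows from \eqref{m2} applied to $|\mu|^{1/2}$.
\end{proof}

For $\sigma>0$, define
\[
G=m(D),\qquad m(\tau,\xi)=\frac{\xi}{\tau-\xi^3+i\sigma}.
\]
Then $G$ preserves real functions, and
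\begin{equation}\label{green}
(\partial_t+\partial_x^3-\sigma)Gf=\partial_xf .
\end{equation}
Let $m^\Lambda=m\,\one_{\{\tau^2+\xi^2>\Lambda^2\}}$ be the high frequency part
of $m$.

\begin{lem}[The symbol of $G$]\label{le:symb}
For $c\ge0$, we have $[m^2]_c\le\pi/(3\sigma)$, and $[m^\Lambda]_c\to0$ as
$\Lambda\to\infty$.
\end{lem}

\begin{proof}
Let $\omega(\xi)=\xi^3+c\xi$. Since $\omega'(\xi)\ge3\xi^2$, the substitution
$y=\tau-\omega(\xi)$ gives
\[
\int\frac{\xi^2\,d\xi}{|\tau-\omega(\xi)+i\sigma|^\kappa}
\le\frac13\int\frac{dy}{|y+i\sigma|^\kappa}\qquad(\kappa>1).
\]
The case $\kappa=2$ is the first assertion. By H\"older's inequality and the
case $\kappa=4/3$,
\[
\int_{|\xi|>A}\frac{|\xi|\,d\xi}{|\tau-\omega(\xi)+i\sigma|}
\le\Big(\int_{|\xi|>A}\frac{d\xi}{\xi^2}\Big)^{1/4}
\Big(\int\frac{\xi^2\,d\xi}{|\tau-\omega(\xi)+i\sigma|^{4/3}}\Big)^{3/4}
\le C_\sigma A^{-1/4}.
\]
On the strip $|\xi|\le A$, the function $m^\Lambda$ tends uniformly to $0$. Thus
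$\limsup_{\Lambda\to\infty}[m^\Lambda]_c\le C_\sigma A^{-1/4}$ for every $A$.
\end{proof}

\begin{lem}[Products]\label{le:prod}
For $f,g\in X$, we have $\|G(fg)\|_X\le C\|f\|_X\|g\|_X$.
\end{lem}

\begin{proof}
By the Sobolev inequality in the variable $t$,
\begin{equation}\label{prod}
\|fg\|_{L^1_xL^2_t}\le\|f\|_{L^2_xL^\infty_t}\|g\|_{L^2(\R^2)}
\le C\|f\|_{H^1(\R^2)}\|g\|_{L^2(\R^2)} .
\end{equation}
For $|\alpha|\le n$, each term in the Leibniz expansion of
$\partial^\alpha(fg)$ has one factor in $H^1$ and the other in $L^2$. As $G$
commutes with $\partial^\alpha$, we conclude by \eqref{m1} and
Lemma~\ref{le:symb}.
\end{proof}

We shall use the following textbook result \cite[Theorem~VI.14]{RS}.

\begin{AF}
Let $K(z)$ be a holomorphic family of compact operators on a Hilbert space,
defined on a connected open set $\Omega\subset\C$. If $1+K(z)$ is invertible
for one $z$, then it is invertible outside a discrete, hence countable, subset
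of $\Omega$.
\end{AF}

\subsection{Main Proposition and proof of Theorem \ref{th:kdv}}\label{sec:main}

\begin{prop}\label{pr:kdv}
Let $0<c_1<\dots<c_N$, and let $V_j(t,x)=\varphi_j(x-c_jt)$ with real profiles
$\varphi_j\in W^{n,1}\cap W^{n,\infty}(\R)$. The operators $K_j=GV_j$ are
bounded on $X$, and:
\begin{itemize}
\item[\rm(i)] for all $\sigma>0$ outside a countable set, each $1+K_j$ is
invertible on $X$;
\item[\rm(ii)] for all $\sigma>0$ and $j\ne k$, the product $K_jK_k$ is compact
on $X$.
\end{itemize}
\end{prop}

The Proposition is proved in Section~\ref{sec:prop}. We first show how it gives
the theorem.

\begin{proof}[Proof of Theorem \ref{th:kdv} assuming Proposition \ref{pr:kdv}]
Take $V_j=pR_j^{p-1}$. Increasing $\sigma$ slightly, we may assume that (i)
holds and that $\sigma<\sigma_*$ still.

\medskip\noindent\emph{Step 1. The equation.}
The function $u=R+e^{-\sigma t}v$ solves \eqref{gkdv} if and only if
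\begin{equation}\label{eqv}
(\partial_t+\partial_x^3-\sigma)v+\partial_x\Big(\sum_jV_jv+F(v)\Big)=0,
\end{equation}
where $F(v)=\sum_{l=0}^pa_lv^l$ and
\[
a_0=e^{\sigma t}\Big(R^p-\sum_jR_j^p\Big),\quad
a_1=p\Big(R^{p-1}-\sum_jR_j^{p-1}\Big),\quad
a_l=\binom pl e^{-(l-1)\sigma t}R^{p-l}\ \ (l\ge2).
\]
Every monomial in $a_0$ and $a_1$ contains a factor $R_jR_k$ with $j<k$. This
factor and its derivatives are $O(e^{-\nu(t,x)})$, where
\[
\nu(t,x)=\sqrt{c_j}\,\big(|x-c_jt|+|x-c_kt|\big)\ge\sigma_*|t| .
\]
Since $\nu$ is a norm on $\R^2$ and $\sigma<\sigma_*$, both $a_0$ and $a_1$ are
Schwartz functions on $\R^2$.

\medskip\noindent\emph{Step 2. Small terms.}
Let $\chi$ be smooth, equal to $0$ on $(-\infty,0]$ and to $1$ on $[1,\infty)$.
Set $\chi_T(t)=\chi(t-T)$. As $T\to+\infty$, Step~1 and \eqref{m1} give
\begin{equation}\label{s0}
\|G(\chi_TF(0))\|_X=o(1).
\end{equation}
For $v,w$ in the closed unit ball of $X$, write $F(v)-F(w)=B\,(v-w)$ with
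\[
B=a_1+\sum_{l=2}^pa_l\,(v^{l-1}+v^{l-2}w+\dots+w^{l-1}).
\]
We have $\chi_Ta_1\to0$ in $X$, and $\chi_Ta_l\to0$ in $W^{n,\infty}(\R^2)$ for
$l\ge2$. Hence $\|\chi_TB\|_X\to0$ uniformly in $v,w$, and Lemma~\ref{le:prod}
yields
\begin{equation}\label{s1}
\|G(\chi_TF(v))-G(\chi_TF(w))\|_X\le o(1)\,\|v-w\|_X .
\end{equation}

Next, define $P$ and $E$ by
\[
P=(1+K_1)\cdots(1+K_N)=1+\sum_jK_j+E .
\]
By (i), $P$ is invertible. Each term of $E$ begins with some $K_jK_k$, $j<k$,
so $E$ is compact by (ii). The multiplications by $\chi_T$ are uniformly
bounded on $X$ and tend strongly to $0$. They therefore tend to $0$ uniformly
on compact sets, so that
\begin{equation}\label{s2}
\|\chi_TE\|_{X\to X}=o(1).
\end{equation}

\medskip\noindent\emph{Step 3. The fixed point.}
The operator $P$ does not depend on $T$. By \eqref{s0}--\eqref{s2}, for $T$
large, the map
\[
v\longmapsto P^{-1}\big(\chi_TEv-G(\chi_TF(v))\big)
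\]
is a contraction of the closed unit ball of $X$ into itself. Its fixed point
satisfies
\[
v+G\Big(\sum_jV_jv+\chi_TF(v)\Big)=(\chi_T-1)Ev .
\]
The right-hand side vanishes for $t>T_0:=T+1$. Applying
$\partial_t+\partial_x^3-\sigma$ and using \eqref{green}, we obtain \eqref{eqv}
for $t>T_0$. By \eqref{trace}, $u=R+e^{-\sigma t}v$ has the required
properties.
\end{proof}

\subsection{Proof of Proposition \ref{pr:kdv}}\label{sec:prop}

By \eqref{m2}, Lemma~\ref{le:symb} and the Leibniz rule, for $c\ge0$,
\begin{equation}\label{bdd}
\|GM_c(a)\|_{H^l(\R^2)\to H^l(\R^2)}\le C\|a\|_{H^l(\R)},\qquad 0\le l\le n .
\end{equation}
In particular $K_j$ is bounded on $X$. We may work with complex-valued
functions, since $K_j$ commutes with conjugation. We prove (i) and (ii) on
$L^2(\R^2)$, and then add derivatives.

\medskip\noindent\emph{Step 1. Invertibility on $L^2$.}
We drop the index $j$. Pass to the variables $(t,x-ct)$ and take the Fourier
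transform in $t$. At frequency $\tau$, the operator $GV$ acts on $L^2(\R)$ as
$K(\tau+i\sigma)$, where
\[
K(z)=m_z(D_x)\,\varphi,\qquad m_z(\xi)=\frac{\xi}{z-\xi^3-c\xi},\qquad\Im z>0 .
\]
The map $z\mapsto m_z$ is holomorphic with values in $L^2(\R)$. By
Lemma~\ref{le:symb}, the Hilbert--Schmidt norm of $K(z)$ is
\[
(2\pi)^{-1/2}\|m_z\|_{L^2}\|\varphi\|_{L^2}\le C(\Im z)^{-1/2}.
\]
So $K(z)$ is a holomorphic family of compact operators, and $1+K(z)$ is
invertible for large $\Im z$. By the analytic Fredholm theorem, it is
invertible except at countably many points. Choose $\sigma$ so that the line
$\Im z=\sigma$ avoids these points.

It remains to bound the inverse on this line. Read $K(z)^2$ as a chain of four
maps $L^2\to L^1\to L^\infty\to L^1\to L^2$. This gives
\[
\|K(z)^2\|\le\|\varphi\|_{L^2}\|m_z\|_{L^1}\|\varphi\|_{L^1}\|m_z\|_{L^2}.
\]
As $|\tau|\to\infty$, the line $\{(\tau-c\xi,\xi):\xi\in\R\}$ leaves every
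disc, so $\|m_{\tau+i\sigma}\|_{L^1}\to0$ by Lemma~\ref{le:symb}. Hence, for
$z=\tau+i\sigma$,
\[
(1+K(z))^{-1}=(1-K(z))(1-K(z)^2)^{-1}
\]
is uniformly bounded for large $|\tau|$. By continuity, the inverse is
uniformly bounded for all $\tau$. By Plancherel's theorem, $1+GV$ is invertible
on $L^2(\R^2)$.

\medskip\noindent\emph{Step 2. Compactness on $L^2$.}

\begin{claim}
Let $a,b\in L^1\cap L^\infty(\R)$, and let $c\ne c'$ be positive. Then
$GM_c(a)GM_{c'}(b)$ is compact on $L^2(\R^2)$.
\end{claim}

Write $a=a'a''$ with $a',a''\in L^2\cap L^\infty$. Since $GM_c(a')$ is bounded,
it suffices to treat $M_c(a'')GM_{c'}(b)$. By \eqref{m3} and
Lemma~\ref{le:symb}, this operator is the norm limit, as $\Lambda\to\infty$, of
$M_c(a'')(m-m^\Lambda)(D)M_{c'}(b)$. The symbol $m-m^\Lambda$ is bounded with
compact support, so the last operator has a kernel
\[
a''(x-ct)\,\psi(t-t',x-x')\,b(x'-c't'),\qquad\psi\in L^2(\R^2).
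\]
Integrate its squared modulus, first with $(t-t',x-x')$ fixed. The map
$(t,x)\mapsto(x-ct,x-c't)$ has Jacobian $|c-c'|$, so the result is
\[
|c-c'|^{-1}\|a''\|_{L^2}^2\|b\|_{L^2}^2\|\psi\|_{L^2}^2<\infty .
\]
The approximating operators are thus Hilbert--Schmidt, which proves the Claim.

\medskip\noindent\emph{Step 3. Derivatives.}
For $|\alpha|\le n$, the function $\partial^\alpha K_jK_kv$ is a linear
combination of the terms
\[
G(\partial^{\alpha_1}V_j)\,G(\partial^{\alpha_2}V_k)\,\partial^{\alpha_3}v,
\qquad\alpha_1+\alpha_2+\alpha_3=\alpha .
\]
By the Claim, each of them defines a compact map from $H^n$ to $L^2$. This
proves (ii).

Now suppose that $1+K_j$ is invertible on $H^l(\R^2)$ for some $l<n$. Let
$f\in H^{l+1}$ and $v=(1+K_j)^{-1}f$. For $h\in\R^2\setminus\{0\}$, the
difference quotient $\delta_hv=(v(\cdot+h)-v)/|h|$ satisfies
\begin{equation}\label{dq}
(1+K_j)\delta_hv=\delta_hf-G\big((\delta_hV_j)\,v(\cdot+h)\big).
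\end{equation}
By \eqref{bdd}, the right-hand side is bounded in $H^l$ uniformly in $h$. So is
$\delta_hv$, and therefore $v\in H^{l+1}$. Thus $1+K_j$ is a bounded bijection
of $H^{l+1}$, hence invertible. Starting from Step~1, we obtain (i) by
induction. \qed

\section{Generalizations}

\subsection{The gKdV equations with general nonlinearities}\label{sec:gen}

The next result contains Theorem~3 of \cite{CMM}, which is stated there without
proof. It needs neither convexity of $f$ nor the condition
$\frac d{dc}\int Q_c^2\ne0$, so it also covers the degenerate case left open in
that paper.

\begin{thm}\label{th:gen}
Let $f\in\mathcal C^3(\R)$ with $f(0)=f'(0)=0$, and let $0<c_1<\dots<c_N$. Let
$R_j(t,x)=Q_j(x-c_jt-x_j)$, where $x_j\in\R$ and $Q_j\in H^1(\R)$ solves
$Q_j''+f(Q_j)=c_jQ_j$. For some $T_0$ and $C,\sigma>0$, the equation
$u_t+(u_{xx}+f(u))_x=0$ has a solution $u\in\mathcal C([T_0,\infty),H^1)$ with
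$\|u(t)-\sum_jR_j(t)\|_{H^1}\le Ce^{-\sigma t}$ for all $t\ge T_0$.
\end{thm}

\begin{proof}
The origin is a hyperbolic equilibrium of the equation of $Q_j$. So for some
$\delta>0$, the derivatives of $R_j$ of order at most $2$ are $O(\rho_j)$,
where $\rho_j=e^{-\delta|x-c_jt|}$. Let $I=\sum_{j\ne k}\rho_j\rho_k$. Apply
Proposition~\ref{pr:kdv} with $n=2$ and $V_j=f'(R_j)$. Take $\sigma$ as in (i),
and so small that $e^{\sigma t}I$ decays exponentially on $\R^2$.

Set $\Gamma_g(\eta)=g(R+\eta)-\sum_jg(R_j)$. The equation is again \eqref{eqv},
now with $F(v)=e^{\sigma t}\Gamma_f(e^{-\sigma t}v)-\sum_jV_jv$. Only
\eqref{s0} and \eqref{s1} need to be checked. Suppose that $g\in\mathcal C^2$,
$g(0)=0$, $|\eta|\le C$ and $|\alpha|\le2$. The chain rule and the local bound
$|g(a+b)-g(a)-g(b)|\le C|ab|$ give, with $\nabla=\nabla_{t,x}$,
\begin{equation}\label{chain}
|\partial^\alpha\Gamma_g(\eta)|\le
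C\Big(I+|\eta|+|\nabla\eta|+|\nabla\eta|^2+|\nabla^2\eta|
+\sum_j|g''(R+\eta)-g''(R_j)|\,\rho_j^2\Big).
\end{equation}
The last sum is needed only when $|\alpha|=2$. For $g=f$ and $\eta=0$, the
right-hand side is $O(I)$, and \eqref{s0} follows from \eqref{m1}.

For $v,w$ in the unit ball of $X$, we have $F(v)-F(w)=B\,(v-w)$, where $B$ is
the average of $\Gamma_{f'}(\eta)$ as $e^{\sigma t}\eta$ runs over the segment
$[v,w]$. Apply \eqref{chain} with $g=f'$. On each set $\{\rho_j\ge\e\}$, we
have $R+\eta-R_j\to0$ uniformly as $t\to\infty$. Hence
$|f'''(R+\eta)-f'''(R_j)|\rho_j\to0$ uniformly in $x$. Using also
$H^1(\R^2)\subset L^4$, we find, uniformly in $v,w$,
\[
\|\chi_TB\|_{H^1(\R^2)}=o(1),\qquad
|\nabla^2(\chi_TB)|\le b_T+o(1)\sum_j\rho_j,\qquad\|b_T\|_{L^2(\R^2)}=o(1).
\]
Split $\nabla^2(\chi_TB)$ accordingly, and expand
$\partial^\alpha(\chi_TB\,(v-w))$ for $|\alpha|\le2$. Estimate the terms
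carrying a factor $\rho_j$ by \eqref{m2}, and all the others by \eqref{m1} and
\eqref{prod}. This gives \eqref{s1}.
\end{proof}

\subsection{The nonlinear Schr\"odinger equations}\label{sec:nls}

We now prove Theorem~\ref{th:nls}. The linear argument is as before. Since the
nonlinearity need not be smooth, we replace $X$ by a Strichartz space. Following
Kato \cite{Kat87}, we bound the gradient but contract only in the norm without
derivatives.

\subsubsection{Preliminaries}

Let $f(a)=|a|^{p-1}a$, and let $f'(a)$ be its differential, a real-linear map
of $\C$. With $R_j$ as in \eqref{solnls}, set $R=\sum_jR_j$ and $V_j=f'(R_j)$.
Here $\nabla=\nabla_x$, and $L^2$ without further mention is
$L^2(\R^{1+d};\C)$, viewed as a real space.

The function $Q$ is bounded and decays exponentially \cite{BL}. It is a
positive solution of $\Delta Q=(1-Q^{p-1})Q$, so Harnack's inequality and the
interior gradient estimate give $|\nabla Q|\le CQ$. Let $\beta=\min(1,p-1)$ and
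$\rho_j=e^{-\delta|x-v_jt|}$. For $\delta>0$ small,
\begin{equation}\label{decay}
|\nabla R_j|\le C|R_j|,\qquad
|R_j|+|V_j|+|\nabla V_j|\le C|R_j|^\beta\le C\rho_j .
\end{equation}
Let $I=\sum_{j\ne k}\rho_j\rho_k$. As the $v_j$ are distinct,
$e^{\sigma t}I\in L^2$ for all small $\sigma>0$. We now define
\[
G=(i\partial_t+\Delta-i\sigma)^{-1},\qquad\text{that is,}\qquad
Gh(t)=i\int_t^\infty e^{\sigma(t-t')}e^{i(t-t')\Delta}h(t')\,dt' .
\]
Put $r=p+1$ and $q=\frac{4(p+1)}{d(p-1)}$, so that $q>2$, and let
\[
S=L^2\cap L^\infty_tL^2_x\cap L^q_tL^r_x,\qquad Y=L^2+L^{q'}_tL^{r'}_x .
\]

\begin{lem}\label{le:str}
The operator $G$ is bounded from $Y$ to $S$, and its range lies in
$\mathcal C(\R;L^2_x)$.
\end{lem}

\begin{proof}
The Strichartz estimates \cite[Theorem~2.3.3]{Caz} state that, for $\sigma=0$,
the integral above maps $L^1_tL^2_x$ and $L^{q'}_tL^{r'}_x$ boundedly into
$\mathcal C_b(\R;L^2_x)\cap L^q_tL^r_x$. Let $Z$ be $L^2$ or
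$L^{q'}_tL^{r'}_x$, let $h\in Z$, and put $h_k=\one_{[k,k+1)}(t)h$ for
$k\in\mathbb Z$. Then $Gh_k$ vanishes for $t\ge k+1$, and its norm in
$L^\infty_tL^2_x\cap L^q_tL^r_x$ over $[l,l+1]$ is at most
$Ce^{-\sigma|k-l|}\|h_k\|_Z$. Since $q'\le2$, we have
$\sum_k\|h_k\|_Z^2\le\|h\|_Z^2$. By Young's inequality, the norms of $Gh$ over
the intervals $[l,l+1]$ form a sequence of $\ell^2$ norm at most $C\|h\|_Z$.
This controls $\|Gh\|_S$, because $q\ge2$. Continuity holds since
$\sum_kGh_k$ converges locally uniformly in time.
\end{proof}

\subsubsection{Proof of Theorem \ref{th:nls} assuming the linear statement}

\begin{prop}\label{pr:nls}
Let $K_j=GV_j$.
\begin{itemize}
\item[\rm(i)] For all $\sigma>0$ outside a countable set, each $1+K_j$ is
invertible on $L^2$.
\item[\rm(ii)] For all $\sigma>0$ and $j\ne k$, the operator $V_jK_k$ is
compact on $L^2$.
\end{itemize}
\end{prop}

Fix $\sigma$ as in (i), with $e^{\sigma t}I\in L^2$. Write $u=R+\eta$ and
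$\eta=e^{-\sigma t}w$. Then \eqref{nls} becomes
\begin{equation}\label{eqw}
(i\partial_t+\Delta-i\sigma)w+\sum_jV_jw+F(w)=0,
\end{equation}
where $F(w)=e^{\sigma t}\big(f(R+\eta)-\sum_jf(R_j)\big)-\sum_jV_jw$. For $M$
to be chosen, let
\[
\mathcal B=\{w:\ \|w\|_S\le1,\ \|\nabla w\|_S\le M\}.
\]
This convex set is closed in $S$, by weak-$*$ lower semicontinuity of the
norms. Let $\chi_T=\one_{\{t>T\}}$. Below, constants are independent of $M$ and
$T$. The notation $o(1)$ refers to $T\to\infty$ with $M$ fixed, uniformly on
$\mathcal B$.

\medskip\noindent\emph{Step 1. Linear terms.}
Write
\[
P=(1+K_1)\cdots(1+K_N)=1+\sum_jK_j+GE,
\]
where $E$ is the sum of the products $V_{j_1}K_{j_2}\cdots K_{j_l}$ with
$l\ge2$ and $j_1<\dots<j_l$. By (ii), $E$ is compact on $L^2$. The commutator
$[\nabla,E]$ is bounded on $L^2$, because the $\nabla V_j$ are bounded. Hence
\begin{equation}\label{n1}
\|\chi_TE\|=o(1),\qquad\|\chi_T\nabla Ew\|_{L^2}\le C+o(1)\quad(w\in\mathcal B).
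\end{equation}
Since $K_j$ maps $L^2$ into $S$, the operator
$(1+K_j)^{-1}=1-K_j(1+K_j)^{-1}$ is bounded on $S$. Using also \eqref{dq} with
translations in $x$, we obtain
\begin{equation}\label{n2}
\|P^{-1}Gh\|_S\le C\|h\|_Y,\qquad
\|\nabla P^{-1}Gh\|_S\le C(\|h\|_Y+\|\nabla h\|_Y).
\end{equation}

\medskip\noindent\emph{Step 2. Nonlinear terms.}
At a point where $|R_j|$ is the largest of the $|R_k|$, we have
\[
\Big|f(R)-\sum_kf(R_k)\Big|\le C|R_j|^{p-1}\sum_{k\ne j}|R_k|\le CI .
\]
The differential of $F$ with respect to $w$ is
$B(w)=f'(R+\eta)-\sum_jf'(R_j)$. For large $t$, at each point $x$, all but at
most one of the $R_j$ are small. Moreover $f'$ is continuous and
$|f'(a)|\le C|a|^{p-1}$. So for every $\e>0$ there are $C_\e$ and $T_\e$ such
that $|B(w)|\le\e+C_\e|\eta|^{p-1}$ for $t>T_\e$. By H\"older's inequality and
$H^1(\R^d)\subset L^r$,
\begin{equation}\label{hold}
\big\|\chi_T|\eta|^{p-1}h\big\|_{L^{q'}_tL^{r'}_x}
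\le\|e^{-\sigma(p-1)t}\|_{L^{\frac q{q-2}}(T,\infty)}
\|w\|_{L^\infty_tL^r_x}^{p-1}\|h\|_{L^q_tL^r_x}\le o(1)\|h\|_S .
\end{equation}
It follows that $\|\chi_TB(w)h\|_Y\le o(1)\|h\|_S$. We conclude that, for
$w,\tilde w\in\mathcal B$,
\begin{equation}\label{n3}
\|\chi_TF(0)\|_Y=o(1),\qquad
\|\chi_T(F(w)-F(\tilde w))\|_Y\le o(1)\|w-\tilde w\|_S .
\end{equation}

For the gradient, we compute
\[
\nabla F(w)=B(w)\nabla w-\sum_j(\nabla V_j)w
+e^{\sigma t}\sum_j\big(f'(R+\eta)-f'(R_j)\big)\nabla R_j .
\]
The quantity $|f'(a+b)-f'(a)|\,|a|$ is at most $C|a|^{p-1}|b|$ when
$|b|\le|a|/2$. Otherwise it is at most
$C|a||b|^{p-1}\le C|a|^\beta|b|^{p-\beta}$. In view of \eqref{decay} and
$1\le p-\beta\le p$, this gives
\begin{equation}\label{pt}
\big|\big(f'(R_j+b)-f'(R_j)\big)\nabla R_j\big|\le C\rho_j\,(|b|+|b|^p).
\end{equation}
Taking $b=R-R_j+\eta$, we get
\[
|\nabla F(w)-B(w)\nabla w|\le C\big(e^{\sigma t}I+|w|+|\eta|^{p-1}|w|\big).
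\]
Therefore, by \eqref{hold} and the bound on $B(w)$,
\begin{equation}\label{n4}
\|\chi_T\nabla F(w)\|_Y\le C+o(1).
\end{equation}

\medskip\noindent\emph{Step 3. The fixed point.}
Let $\Phi(w)=P^{-1}G\big(\chi_T(Ew-F(w))\big)$. By \eqref{n1}, \eqref{n2},
\eqref{n3} and \eqref{n4},
\[
\|\Phi(0)\|_S=o(1),\quad
\|\Phi(w)-\Phi(\tilde w)\|_S\le o(1)\|w-\tilde w\|_S,\quad
\|\nabla\Phi(w)\|_S\le C_0+o(1).
\]
Choose $M=C_0+1$, and then $T$ large. Then $\Phi$ is a contraction of
$\mathcal B$ into itself. Its fixed point satisfies
\[
w=-Gh,\qquad h=\sum_jV_jw+\chi_TF(w)+(1-\chi_T)Ew ,
\]
so \eqref{eqw} holds for $t>T$. Both $h$ and $\nabla h$ belong to $Y$. By
Lemma~\ref{le:str}, $w$ is bounded and continuous with values in $H^1(\R^d)$.
Thus $u=R+e^{-\sigma t}w$ is the required solution. \qed

\subsubsection{Proof of Proposition \ref{pr:nls}}

\begin{claim}
Let $a$ be a bounded, exponentially decaying function on $\R^d$. Let $\Pi_A$ be
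the projection on the frequencies $\max_l|\xi_l|>A$. Then, on $L^2(\R^d)$,
\begin{equation}\label{hf}
\|\Pi_A(\Delta+z)^{-1}a\|\le C(A|\Im z|)^{-1/2}\qquad(z\notin\R).
\end{equation}
\end{claim}

It is enough to treat the region $|\xi_1|>A$. Write $x=(x_1,x')$. The
substitution $y=\xi_1^2$ and the Cauchy--Schwarz inequality give, respectively,
\[
\int_{|\xi_1|>A}\frac{d\xi_1}{|z-|\xi|^2|^2}\le\frac{\pi}{A|\Im z|},\qquad
\|a\phi\|_{L^1_{x_1}L^2_{x'}}\le C\|\phi\|_{L^2(\R^d)} .
\]
The proof of \eqref{m1}, with $(x',x_1)$ in place of $(t,x)$, now yields
\eqref{hf}.

\medskip\noindent\emph{Proof of} (i).
The change of frame $w(t,x)=e^{i\theta_j}\tilde w(t,x-v_jt-x_j)$ is an isometry
of $L^2$, and it transforms $K_j$ into
\begin{equation}\label{frame}
(i\partial_t+\Delta-c_j-i\sigma)^{-1}f'(Q_{c_j}).
\end{equation}
Identify $\C$ with $\R^2$, so that multiplication by $i$ is the rotation matrix
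$J$. Complexify, which does not affect invertibility, and take the Fourier
transform in $t$. At frequency $\tau$, the operator \eqref{frame} acts on
$L^2(\R^d;\C^2)$ as
\[
K(z)=(izJ+\Delta-c_j)^{-1}f'(Q_{c_j}),\qquad z=\tau+i\sigma .
\]
In an orthonormal eigenbasis of $iJ$, the first factor is diagonal with entries
$(\Delta-c_j\pm z)^{-1}$. Hence $K(z)$ is holomorphic for $\Im z>0$, and
$\|K(z)\|\le C/\Im z$. It is compact, being the product of a multiplier and a
function which both vanish at infinity. For fixed $\sigma$, we have
$\|K(\tau+i\sigma)\|\to0$ as $|\tau|\to\infty$. Indeed, \eqref{hf} controls the
frequencies $\max_l|\xi_l|>A$, and on the remaining ones the symbol tends
uniformly to $0$. The analytic Fredholm theorem and Plancherel's theorem now
give (i), as in Step~1 of Section~\ref{sec:prop}.

\medskip\noindent\emph{Proof of} (ii).
The same splitting of frequencies shows that \eqref{frame} is the norm limit of
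its truncations to bounded sets of $(\tau,\xi)$. The change of frame acts on
$(\tau,\xi)$ by an affine bijection. So $K_k$ is a norm limit of operators
$\mu(D)V_k$, with $\mu$ bounded and compactly supported. By \eqref{decay}, it
suffices to show that $\rho_j\mu(D)\rho_k$ is compact. Here $\mu(D)$ is the
convolution with a function in $L^2(\R^{1+d})$. Moreover, since $v_j\ne v_k$,
\[
\sup_{y\in\R^d}\iint e^{-2\delta|x-v_jt-y|}e^{-2\delta|x-v_kt|}\,dx\,dt
\le C\sup_{y\in\R^d}\int e^{-\delta|(v_j-v_k)t+y|}\,dt<\infty .
\]
Thus the kernel of $\rho_j\mu(D)\rho_k$ is square integrable, and this operator
is Hilbert--Schmidt. \qed

\begin{nb}\label{rk:exc}
Let $p\ge2$, and replace each $Q_{c_j}$ by any $H^1$ solution of
$\Delta\phi+f(\phi)=c_j\phi$. Such a solution and its gradient are bounded and
decay exponentially (see \cite[Section~1.2]{LLT}). The inequality
$|\nabla R_j|\le C|R_j|$ may fail, but we used it only to show that
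$\nabla V_j$ is bounded and to prove \eqref{pt}. Both facts now follow from
$|\nabla R_j|\le C\rho_j$ and
$|f'(a+b)-f'(a)|\le C(|a|+|b|)^{p-2}|b|$. So Theorem~\ref{th:nls} holds for
these profiles too.
\end{nb}

\end{document}
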